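\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\hs}{\hspace*{0.6cm}}

\begin{document}
\title{Deciding All Robust Bounded Sentences over the Reals with Elementary Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the first-order theory of the real numbers with elementary functions, including $\exp$ and $\sin$, is quasi-decidable when the quantifiers range over compact intervals. That is, there is an algorithm that never returns a wrong truth value and that terminates on every sentence whose truth value survives small continuous perturbations of its terms. The numbers of equations, variables and quantifier alternations are arbitrary, and no conjecture from transcendental number theory is assumed. The algorithm computes signs by interval arithmetic and then searches a finite grid. Its correctness follows from a new finite model theorem for open sets in o-minimal structures. We also show that no such algorithm exists for arbitrary interval-computable functions, even if it may inspect the programs computing them. This answers a question of Franek, Ratschan and Zgliczy\'nski.
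\end{abstract}

\section{Introduction}

Tarski~\cite{Tarski} proved that the theory of the real numbers with addition and multiplication is decidable, and asked whether this remains true when the exponential function is added. Macintyre and Wilkie~\cite{MW} gave a positive answer under Schanuel's conjecture (see also~\cite{BG}). Unconditionally, no algorithm is known even for deciding whether an exponential polynomial has a root in a box. Verification theory therefore asks for less. A sentence is called \emph{robust} if small perturbations of its terms do not change its truth value. A \emph{quasi-decision procedure} must terminate on all robust sentences, and it must not give a wrong answer on any sentence, robust or not~\cite{FRZ}.

We give such a procedure for all sentences whose quantifiers range over compact intervals and whose terms are built from elementary functions. Any finite collection of computable solutions of polynomial differential equations on compact intervals may be added to the language.

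Earlier procedures cover only parts of this theory. Robust quantified inequalities can be decided by interval arithmetic~\cite{Ratschan}. The $\delta$-decision procedures of Gao, Avigad and Clarke~\cite{GAC} and the approximate axiomatization of Platzer and Qian~\cite{PQ} accept all bounded sentences, but they verify equations only up to an error $\delta$. Exact solutions can be verified with the topological degree. Building on work of Aberth~\cite{Aberth}, Franek and Ratschan~\cite{FR} showed how to compute the degree from a \emph{sign covering}, a list of boxes on which the signs of some of the functions are known. With this algorithm, Franek, Ratschan and Zgliczy\'nski~\cite{FRZ} obtained a quasi-decision procedure for a fragment of the theory. In their fragment, a block of existential quantifiers contains either no equations or at least as many equations as variables, and such blocks may be combined only by $\wedge$, $\vee$ and $\forall$. Lipparini and Ratschan~\cite{LR} handle many underdetermined systems by fixing some of the variables, but the degree cannot detect all robust solutions of such systems (see Example~1 in Section~\ref{sec:limits}).

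There is a known obstacle to going further. Franek and Kr\v{c}\'al~\cite{FK} studied whether all perturbations of a given size of a piecewise linear map have a root. This is decidable in a certain range of dimensions, but in general it contains the extension problem for maps into spheres, which is undecidable~\cite{CKMVW}. From this it was deduced in~\cite[Theorem 2]{FRZ} that existential sentences have no quasi-decision procedure that accesses the functions only through interval enclosures. Whether the restriction on access can be omitted was left open there. We show that the answer depends on the function symbols: the restriction can be omitted for general interval-computable functions, while for elementary functions the whole theory is quasi-decidable.

The difficulty lies in knowing when to stop. One can approximate the terms by polynomials and run Tarski's algorithm. For a robust sentence the answers are eventually correct, but by the result just quoted, no rule based on the approximations alone can tell when this has happened. We use one more piece of information, an integer $N$ computed from the syntax of the terms. We prove that the functions can be replaced by sign patterns on a grid of mesh $1/N$ without changing the truth value of the sentence, however small or degenerate their zero sets are. We cannot compute these patterns. But there are only finitely many candidates compatible with a given sign covering, and for a robust sentence and a fine covering all candidates give the same truth value.

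The integer $N$ comes from effective o-minimality, that is, from computable bounds on the number of connected components of definable sets~\cite{Khovanskii,BS,Binyamini}. It is a familiar idea in o-minimal geometry to turn a topological question into a finite one by triangulation~\cite{vdD,BO}. Alternating quantifiers, however, require a finite model that respects all the coordinate projections at once, and projections cannot be triangulated in general. Our main technical step is a substitute for triangulation that does respect them. It thickens the sets at a hierarchy of scales, a device used for a different purpose by Gabrielov and Vorobjov~\cite{GV}.

Section~2 introduces the notions we need and proves the finite model theorem, Theorem~\ref{thm:grid}. Section~3 presents the algorithm and proves quasi-decidability, Theorem~\ref{thm:correct}. In Section~4 we show that the grid has polynomial size when the number of variables and the transcendental subterms are fixed. There we also prove the negative result for general functions, and show that two natural strengthenings of Theorem~\ref{thm:correct} are equivalent to a positive answer to Tarski's question. The construction that replaces triangulation and the estimate of its size are in the appendices.

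\section{Mathematical Background}

\subsection{Definitions and Notation}

We fix a set of symbols denoting continuous real functions. It contains at least the rational constants, addition, multiplication and the absolute value. Terms are used only on boxes on which no function is applied outside its domain. For vectors, $|x|$ is the maximum norm, and for functions, $\|f\|$ is the supremum norm. A subset of a cube $[0,1]^k$ is called open if it is open in the cube.

As in~\cite{FR,FRZ}, we assume that the terms are \emph{interval-computable}. This means that from a term $f$ and a rational box $A$ one can compute a rational interval $I(f)(A)\supseteq f(A)$, whose width tends to $0$ uniformly with the diameter of $A$. Terms without variables can be enclosed to any required precision.

A \emph{bounded sentence} is built from atoms $f=0$, $f\geq0$ and $f>0$ by Boolean connectives and quantifiers $\exists x\in[a,b]$ and $\forall x\in[a,b]$, where $a<b$ are rational. We rescale all these intervals to $[0,1]$, and we write $x_k$ for every variable bound at nesting depth $k$. The sentence then has the form $\varphi(f_1,\dots,f_p)$. Here the term $f_i$ occurs inside $k_i$ quantifiers and is regarded as a function on $[0,1]^{k_i}$.

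\begin{definition}
\label{def:robust}
An \emph{$\varepsilon$-perturbation} of $\varphi(f_1,\dots,f_p)$ is a sentence $\varphi(g_1,\dots,g_p)$, where $g_i$ is a term in $x_1,\dots,x_{k_i}$ with $\|g_i-f_i\|<\varepsilon$. A sentence is \emph{robust} if, for some $\varepsilon>0$, all its $\varepsilon$-perturbations have the same truth value.
\end{definition}

If each occurrence of a term is listed separately, this is the notion of robustness of~\cite{FRZ}. We also allow one $f_i$ to occur several times at the same depth. These occurrences are then perturbed together, which only enlarges the class of robust sentences.

The next definition describes the information that we take from the syntax.

\begin{definition}
\label{def:tame}
The set of symbols is \emph{effectively tame} if there is an expansion $\mathcal R$ of the ordered field of reals, in a recursive language, for which the following can be computed:
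\begin{enumerate}
\item from a term on a cube, a formula of $\mathcal R$ defining its graph;
\item from a formula $\theta(x_1,\dots,x_k,y)$ of $\mathcal R$, a number that bounds the number of connected components of $\{y\in\R\mid\theta(x,y)\}$ for all $x\in\R^k$.
\end{enumerate}
\end{definition}

By \emph{elementary functions} we mean those built with $\pi$, $\exp$, $\log$, $\sin$, $\cos$, $\arctan$, division and roots, in addition to the basic symbols above. They are effectively tame, with $\mathcal R=(\R,+,\cdot,<,\exp,\arctan)$. Indeed, $\sin$ and $\cos$ on $[-K,K]$ are defined by formulas computable from $K$, and interval arithmetic provides a bound $K$ for their arguments. The second condition is the theorem of Berarducci and Servi~\cite{BS}. They proved it for every expansion of the real field by finitely many total Pfaffian functions, starting from Khovanskii's bounds~\cite{Khovanskii}.

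More generally, Binyamini~\cite{Binyamini} proved that the number of cells in a cell decomposition is effectively bounded in a structure $\R_{\mathrm{LN},\exp}$ that contains $\exp$ and all restricted Noetherian functions. So we may add any finite set of interval-computable Noetherian functions on compact boxes, for example solutions of polynomial initial value problems with rational data on compact time intervals.

From now on the symbols are effectively tame, unless stated otherwise. \emph{Definable} means definable in $\mathcal R$, and a definable set is given to an algorithm by a formula. The structure $\mathcal R$ is o-minimal by the second condition. We will construct formulas of $\mathcal R$, but we will never have to decide whether they are true.

\begin{definition}
An \emph{$N$-cell} of $[0,1]$ is a point $a/N$ or an open interval $(a/N,(a+1)/N)$, where $a$ is an integer. An $N$-cell of $[0,1]^k$ is a product of $k$ such cells, and an \emph{$N$-set} is a union of $N$-cells. An \emph{$N$-box} is the closure of a $k$-dimensional $N$-cell. An \emph{$N$-interval} is a closed, possibly degenerate, subinterval of $[0,1]$ whose endpoints are multiples of $1/N$.
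\end{definition}

An $N$-set is open if and only if, together with any cell $c$, it contains all cells that have $c$ in their closure. So openness of $N$-sets is a combinatorial condition.

Finally, we need a language for speaking about sets instead of functions. It is a version of Herzig's ordered fragment of first-order logic~\cite{Herzig}.

\begin{definition}
Let $U_1,\dots,U_q$ be predicates of arities at most $n$, and let $M\geq1$. The \emph{ordered $M$-formulas of level $k$}, where $0\leq k\leq n$, are the Boolean combinations of
\begin{itemize}
\item atoms $U_r(x_1,\dots,x_k)$, where $U_r$ has arity $k$, and,
\item if $k<n$, formulas $\exists x_{k+1}\in J\;\psi$ and $\forall x_{k+1}\in J\;\psi$, where $J$ is an $M$-interval and $\psi$ is an ordered $M$-formula of level $k+1$.
\end{itemize}
The formulas of level $0$ are called \emph{ordered $M$-sentences}.
\end{definition}

Every bounded sentence $\varphi(f_1,\dots,f_p)$ is an ordered $M$-sentence, for every $M$, about the $2p$ open sets $\{f_i>0\}$ and $\{f_i<0\}$.

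\subsection{Main Theorem}

We will show that ordered sentences cannot distinguish definable open sets from open $N$-sets, for a computable $N$. We treat one coordinate at a time. The \emph{label} of a point with respect to sets $U_1,\dots,U_q$ is the set of indices $r$ such that the point lies in $U_r$.

\begin{lemma}
\label{lem:straight}
Given $M\geq 1$ and definable open sets $U_1,\dots,U_q\subseteq[0,1]^d\times[0,1]$, one can compute a multiple $N$ of $M$ and definable open sets $V_1,\dots,V_q\subseteq[0,1]^d\times[0,1]$ such that the following hold for every $b\in[0,1]^d$:
\begin{enumerate}
\item\label{it:grid} Each fibre $\{t\mid(b,t)\in V_r\}$ is an $N$-set.
\item\label{it:labels} For each $M$-interval $J$, the labels that occur on $\{b\}\times J$ are the same with respect to $V_1,\dots,V_q$ as with respect to $U_1,\dots,U_q$.
\end{enumerate}
\end{lemma}

For a single $b$ this is easy: we move the finitely many points at which the label changes to grid points. The difficulty is to keep the sets open as $b$ varies. These points can be arbitrarily close to each other, they can collide, and they need not have limits, as the root $y=b_2/b_1$ of $b_1y-b_2$ shows at $b=0$. The proof is in Appendix~\ref{app:straight}.

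\begin{theorem}
\label{thm:grid}
Given $M\geq1$ and definable open sets $U_r\subseteq[0,1]^{k_r}$, $r=1,\dots,q$, one can compute a multiple $N$ of $M$ with the following property. There exist open $N$-sets $U_r^*\subseteq[0,1]^{k_r}$ such that $U_1,\dots,U_q$ and $U_1^*,\dots,U_q^*$ satisfy the same ordered $M$-sentences.
\end{theorem}

\begin{proof}
We use induction on the bound $n$ for the arities and levels. For $n=0$ we take $N=M$ and $U_r^*=U_r$.

Let $n>0$. Apply Lemma~\ref{lem:straight} with $d=n-1$ to the sets $U_r$ of arity $n$, obtaining a number $N_1$ and sets $V_r$. If $\psi$ has level $n$, then the truth of $\exists x_n\in J\;\psi$ or $\forall x_n\in J\;\psi$ at a point $b$ depends only on which labels occur on $\{b\}\times J$. So replacing these $U_r$ by the $V_r$ does not change the truth value of any ordered $M$-sentence.

For each $N_1$-cell $c$ of $[0,1]$, let
$$W_{r,c}=\{b\in[0,1]^{n-1}\mid (b,z_c)\in V_r\},$$
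where $z_c$ is the midpoint of $c$. These sets are definable and open. By part~\ref{it:grid} of the lemma,
\begin{equation}
\label{eq:slices}
V_r=\bigcup_c W_{r,c}\times c .
\end{equation}
Since $V_r$ is open, we also have
\begin{equation}
\label{eq:incl}
W_{r,v}\subseteq W_{r,e}\qquad\text{whenever the cell $v$ is an endpoint of the cell $e$.}
\end{equation}

Apply the induction hypothesis, with the same $M$, to the family consisting of all $W_{r,c}$ and all $U_r$ of arity less than $n$. We obtain a number $N_2$ and open $N_2$-sets $W^*_{r,c}$ and $U_r^*$. Put $N=N_1N_2$, and for the predicates of arity $n$ define
\begin{equation}
\label{eq:star}
U_r^*=\bigcup_c W^*_{r,c}\times c .
\end{equation}
This is an $N$-set. Each inclusion in~\eqref{eq:incl} is expressed by an ordered $M$-sentence, so it also holds for the starred sets. Hence $U_r^*$ contains the product of $W^*_{r,v}$ with a neighborhood of $v$, for every grid point $v$. It follows that $U_r^*$ is open.

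Now let $\varphi$ be an ordered $M$-sentence. For a formula $\psi$ of level $n$, let $\psi_c$ be the result of replacing each $U_r(x_1,\dots,x_n)$ by $W_{r,c}(x_1,\dots,x_{n-1})$. Form $\varphi'$ from $\varphi$ by the replacements
$$\exists x_n\in J\;\psi\ \longmapsto\ \bigvee_{c\subseteq J}\psi_c,\qquad\qquad
\forall x_n\in J\;\psi\ \longmapsto\ \bigwedge_{c\subseteq J}\psi_c .$$
Each $J$ is a union of $N_1$-cells. So by~\eqref{eq:slices}, $\varphi$ and $\varphi'$ have the same truth value for the unstarred sets. By~\eqref{eq:star}, they have the same truth value for the starred sets. By the induction hypothesis, the truth value of $\varphi'$ is the same in both cases, and therefore so is that of $\varphi$.
\end{proof}

Only $N$ is computed in this theorem. Computing the sets $U_r^*$ would decide all bounded sentences, including the non-robust ones.

\section{Algorithm Description}

\subsection{Informal Description of the Algorithm}

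Let $\varphi(f_1,\dots,f_p)$ be the input. The algorithm works with two grids. On a coarse grid of mesh $1/M$ it determines as many signs as interval arithmetic allows. On a fine grid of mesh $1/N$ it tries all ways of filling in the missing signs. The following definition adapts the sign coverings of~\cite{FR} to this setting.

\begin{definition}
A \emph{sign covering} $SV$ of order $M$ assigns a value $SV_{i,A}\in\{-,0,+\}$ to each $i\in\{1,\dots,p\}$ and each $M$-box $A\subseteq[0,1]^{k_i}$.

Let $N$ be a multiple of $M$. An \emph{$N$-completion} of $SV$ consists of two disjoint open $N$-sets $U_i^+,U_i^-\subseteq[0,1]^{k_i}$ for each $i$, such that $A\subseteq U_i^s$ whenever $SV_{i,A}=s\neq0$.
\end{definition}

In a sign covering, the value $0$ means that the sign is unknown. In a completion, all signs are specified: we read $f_i>0$ as $U_i^+$, $f_i\geq0$ as $\neg U_i^-$, and $f_i=0$ as $\neg U_i^+\wedge\neg U_i^-$. The truth value of $\varphi$ in a completion is found by letting each variable run over the midpoints of the $2N+1$ cells of $[0,1]$.

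The algorithm takes $N$ from Theorem~\ref{thm:grid} and evaluates $\varphi$ in all $N$-completions. If they agree, it returns their common value. Otherwise it doubles $M$ and starts again.

No topological invariant is computed. Topology enters through the requirement that $U_i^+$ and $U_i^-$ be open and disjoint. For example, let $\varphi$ be $\exists x_1\in[0,1]\; f_1=0$, and let $SV$ contain both a positive and a negative box. Then $U_1^+$ and $U_1^-$ cannot cover $[0,1]$, so all completions satisfy $\varphi$.

\subsection{Pseudocode}

\begin{tabbing}\hs\=\hs\=\kill
{\bf Function} Main\\
\textbf{Input}: a bounded sentence $\varphi(f_1,\dots,f_p)$\\
\textbf{Output}: the truth value of $\varphi$\\
\textbf{for} $M=1,2,4,8,\dots$ \textbf{do}\\
\> $SV\leftarrow$ signCov$(f_1,\dots,f_p,M)$\\
\> $N\leftarrow$ gridSize$(f_1,\dots,f_p,M)$\\
\> $R\leftarrow$ Values$(\varphi,SV,N)$\\
\> \textbf{if} $R$ has exactly one element \textbf{then return} this element
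\end{tabbing}

The numerical part is the only one that evaluates the functions. For a term with $k_i=0$ it uses an enclosure of width at most $1/M$.

\begin{tabbing}\hs\=\hs\=\kill
{\bf Function} signCov\\
\textbf{Input}: terms $f_1,\dots,f_p$ and an integer $M$\\
\textbf{Output}: a sign covering $SV$ of order $M$\\
\textbf{for all} $i$ and all $M$-boxes $A\subseteq[0,1]^{k_i}$ \textbf{do}\\
\> \textbf{if} $0\in I(f_i)(A)$ \textbf{then} $SV_{i,A}\leftarrow0$\\
\> \textbf{else} $SV_{i,A}\leftarrow$ the sign of the elements of $I(f_i)(A)$\\
\textbf{return} $SV$
\end{tabbing}

The symbolic part is the only one that uses effective tameness.

\begin{tabbing}\hs\=\hs\=\kill
{\bf Function} gridSize\\
\textbf{Input}: terms $f_1,\dots,f_p$ and an integer $M$\\
\textbf{Output}: the number $N$ of Theorem~\ref{thm:grid} for $M$ and the sets $\{f_i>0\}$, $\{f_i<0\}$
\end{tabbing}

The combinatorial part sees only the signs and the logical structure of $\varphi$.

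\begin{tabbing}\hs\=\hs\=\kill
{\bf Function} Values\\
\textbf{Input}: $\varphi$, a sign covering $SV$ of order $M$, and a multiple $N$ of $M$\\
\textbf{Output}: a subset of $\{\mathrm{true},\mathrm{false}\}$\\
$R\leftarrow\emptyset$\\
\textbf{for all} $N$-completions of $SV$ \textbf{do}\\
\> add the truth value of $\varphi$ in this completion to $R$\\
\textbf{return} $R$
\end{tabbing}

\subsection{Proof of Correctness}

Theorem~\ref{thm:grid} will show that some completion gives the correct truth value. For termination, we need to know that every completion comes from a small perturbation.

\begin{lemma}
\label{lem:realize}
Let $\eta>0$ be rational, and assume that all enclosures computed by {\rm signCov} have width less than $\eta$. For every $N$-completion of the resulting sign covering, one can compute terms $g_i$ built from rational constants, addition, multiplication and the absolute value, such that
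$$\{g_i>0\}=U_i^+,\qquad \{g_i<0\}=U_i^-,\qquad \|g_i-f_i\|<3\eta .$$
\end{lemma}

\begin{proof}
We fix $i$ and omit it from the notation. For an $N$-cell $c\subseteq[0,1]^k$, let $z_c$ be its midpoint and let $A_c$ be an $M$-box containing it. Let $\sigma(c)$ be $1$ if $c\subseteq U^+$, $-1$ if $c\subseteq U^-$, and $0$ otherwise.

If $0\notin I(f)(A_c)$, let $v_c$ be an endpoint of this enclosure. Otherwise $|f|<\eta$ on $A_c$, and we let $v_c=\sigma(c)\eta$. In both cases $v_c$ has sign $\sigma(c)$, and $|v_c-f(z_c)|<2\eta$. Define
$$g=\sum_c v_c\,\beta_c,\qquad\text{where}\quad
\beta_c(x)=\prod_{l=1}^k\max\bigl(0,\,1-2N|x_l-(z_c)_l|\bigr).$$
This is a term of the required kind, since $\max(0,u)=(u+|u|)/2$.

The $\beta_c$ are the hat functions of the grid of mesh $1/(2N)$, so they sum to $1$ on the cube. Let $x\in c$. Then $\beta_c(x)>0$, and $\beta_{c'}(x)>0$ only for cells $c'$ in the closure of $c$. As $U^+$ and $U^-$ are open, each such $c'$ has $\sigma(c')\in\{0,\sigma(c)\}$. Hence $g(x)$ has sign $\sigma(c)$. Moreover, $x$ and all these $z_{c'}$ lie in $A_c$, so $|v_{c'}-f(x)|<3\eta$. Since $g(x)$ is a convex combination of these $v_{c'}$, we get $|g(x)-f(x)|<3\eta$.
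\end{proof}

\begin{theorem}
\label{thm:correct}
Let the set of symbols be interval-computable and effectively tame, for example the elementary functions. Then {\rm Main} is a quasi-decision procedure for the class of all bounded sentences: every value it returns is correct, and it terminates on every robust input.

Moreover, there is an algorithm that, given a bounded sentence $\varphi$ and a rational $\varepsilon>0$, always terminates and returns either the truth value of $\varphi$ or two $\varepsilon$-perturbations of $\varphi$, one true and one false.
\end{theorem}

\begin{proof}
We first show that, in every iteration, $R$ contains the truth value of $\varphi$. Consider the sets $U_i^+=\{f_i>0\}$ and $U_i^-=\{f_i<0\}$, and write $k=k_i$. They satisfy the ordered $M$-sentence
$$\forall x_1\in[0,1]\dots\forall x_k\in[0,1]\quad\neg\bigl(U_i^+(x)\wedge U_i^-(x)\bigr).$$
For each $M$-box $A=J_1\times\dots\times J_k$ with $SV_{i,A}=s\neq0$, they also satisfy
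$$\forall x_1\in J_1\dots\forall x_k\in J_k\quad U_i^s(x).$$
The open $N$-sets given by Theorem~\ref{thm:grid} satisfy the same sentences, so they form an $N$-completion of $SV$. Since $\varphi$ is itself an ordered $M$-sentence, its truth value in this completion is its actual truth value. Hence every value returned by Main is correct.

Now let $\varepsilon>0$ be rational. For large $M$, all enclosures have width less than $\varepsilon/3$. By Lemma~\ref{lem:realize}, every element of $R$ is then the truth value of an $\varepsilon$-perturbation of $\varphi$, and we can compute this perturbation. If $\varphi$ is robust and $\varepsilon$ is as in Definition~\ref{def:robust}, then $R$ has only one element, and Main terminates.

For the second statement, we stop the loop as soon as all enclosures have width less than $\varepsilon/3$. Either $R$ consists of the truth value of $\varphi$, or its two elements yield the two perturbations.
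\end{proof}

The same proof applies if blocks of variables range over finite unions of rational boxes in the cube, of any dimensions, such as the boundary of the cube. Such a quantifier is a disjunction or conjunction of quantifiers over boxes, all applied to the same terms. The result is an ordered $M$-sentence if $M$ is a multiple of the denominators of the boxes, so it suffices to start the loop with such an $M$. The domains themselves are not perturbed.

\section{Complexity and Limitations}
\label{sec:limits}

We begin with two examples showing which sentences are covered.

\medskip\noindent
{\it Example 1.} Let $h(z,w)=(2z\bar w,\,|z|^2-|w|^2)$, viewed as a map from $\C^2=\R^4$ to $\C\times\R=\R^3$. Consider the sentence
$$\exists x\in[0,1]^4\quad h(x_1-\cos x_1,\dots,x_4-\cos x_4)=0 .$$
It is robustly true, because on the boundary of the cube the left-hand side represents the Hopf map, which is not null-homotopic. The solution is unique. So if we add any fourth equation, an arbitrarily small change of that equation leaves no solution, and the degree of the square system is zero wherever it is defined. Thus no degree test of this kind proves the sentence, whereas Main does.

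\medskip\noindent
{\it Example 2.} Every bounded sentence can be written without negations, by using $f>0\vee -f>0$ for $f\neq0$. Let $\varphi$ have this form, with each occurrence of a term listed separately. Then its truth value is locally constant on an open dense subset of the space of all continuous tuples $(f_1,\dots,f_p)$. In this sense Main terminates on generic inputs.

To see this, let $\bar\varphi$ be $\varphi$ with $>$ replaced by $\geq$. The set of tuples satisfying $\bar\varphi$ is closed, because $\wedge$, $\vee$ and quantifiers over compact intervals preserve closed conditions. Take any ball of tuples. If $\bar\varphi$ fails at some point of the ball, then $\varphi$ fails near that point. Otherwise $\varphi$ holds on the concentric ball of half the radius, since there we can subtract a small positive constant from the terms in the strict inequalities and still satisfy $\bar\varphi$.

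\medskip
The algorithm has not been implemented, and we do not claim that it is practical. However, for a fixed number of variables and fixed transcendental subterms, the grid is only polynomially large. To state this, we use the filtration $\Omega_{F,D}$ of the sets definable from restricted Pfaffian functions by \emph{format} $F$ and \emph{degree} $D$~\cite{BV,BNZ}. Its properties are recalled in Appendix~\ref{app:size}, where the next theorem is proved.

\begin{theorem}
\label{thm:size}
For every $F$ there is a polynomial $P_F$ with the following property. If the sets $U_1,\dots,U_q$ in Theorem~\ref{thm:grid} belong to $\Omega_{F,D}$, then one can take $N=P_F(q,D,M)$.
\end{theorem}

Fix the quantifier depth $n$ and a finite list of elementary terms, for example all $\exp x_j$ and $\sin x_j$. Let the $f_i$ be polynomials of degree at most $D$ in the variables and these terms. Then the sets $\{f_i>0\}$ and $\{f_i<0\}$ have bounded format and degree $O(D)$. So $N$ is polynomial in $p$, $D$ and $M$, and it does not depend on the coefficients. A completion is described by two Boolean variables for each term and cell, and $\varphi$ expands into a propositional formula at most $O((2N+1)^n)$ times as long. Hence each call of Values amounts to two instances of propositional satisfiability, of size polynomial in $D$, $M$ and the length of $\varphi$.

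Next we show that effective tameness cannot be dropped from Theorem~\ref{thm:correct}. We use the connection between robust roots and the extension problem found in~\cite{FK} and applied in~\cite{FRZ}. The new step is to build the search for an extension into the function, which makes all instances robust.

\begin{theorem}
\label{thm:negative}
There is an interval-computable function $\Phi:[0,1]^{10}\to\R$ with the following property. If the symbols include $\Phi$, then there is a computable sequence of robust sentences
\begin{equation}
\label{eq:system}
\exists x\in[0,1]^9\quad f_1=0\,\wedge\, f_2=0\,\wedge\, f_3=0\,\wedge\, g\geq0
\end{equation}
whose truth is undecidable. In particular, these sentences have no quasi-decision procedure, whatever access to the terms and their programs is allowed.
\end{theorem}

\begin{proof}
By~\cite[Theorem 1.1(a)]{CKMVW}, the following problem is undecidable: given finite simplicial complexes $A\subseteq X$ with $\dim X=4$ and a simplicial map $u$ from $A$ to a fixed triangulation of $S^2$, does $u$ extend continuously to $X$? We realize the sphere as the boundary of a rational convex polytope around the origin. The question is then whether $u$ extends to a map $X\to\R^3\setminus\{0\}$.

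Embed $X$ linearly in $[0,1]^9$ with rational vertices. Compute a rational triangulation of the cube that contains subdivisions of $A$ and $X$ as full subcomplexes. For $Z\in\{A,X\}$, let $\chi_Z$ be the piecewise linear function that is $1$ at the vertices in $Z$ and $0$ at the others. Let $r_Z:\{\chi_Z>0\}\to Z$ be the retraction that deletes the other barycentric coordinates and renormalizes. Let $f:[0,1]^9\to\R^3$ be the piecewise linear map that agrees with $u$ at the vertices in $A$ and is $0$ at the others. Thus $f=\chi_A\cdot(u\circ r_A)$ where $\chi_A>0$, and $f=0$ elsewhere. Put
$$g=\chi_X-\tfrac12,\qquad P=\{g\geq0\},\qquad \rho=\min\bigl(\tfrac12,\ \min\nolimits_A|u|\bigr).$$

Suppose that $u$ does not extend, and let $f',g'$ be continuous with $\|f'-f\|<\rho$ and $\|g'-g\|<\rho$. Then $g'>0$ on $X$, and $f'|_A$ is linearly homotopic to $u$ in $\R^3\setminus\{0\}$. By the homotopy extension property, $f'$ has a root in $X$. So~\eqref{eq:system} is robustly true for $f$ and $g$.

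Suppose that $u$ has an extension $\bar u$. We claim that for every $\delta>0$ there is a rational polynomial map $Q$ with $\|Q\|<3\delta$ such that $f+Q$ has no root in $P$. Let $C=\{x\in P\mid |f(x)|\geq\delta\}$. As maps from $C$ to $\R^3\setminus\{0\}$, we have homotopies
$$f\simeq \bar u\circ r_A\simeq\bar u\circ r_X,$$
the second because $r_A(x)$ and $r_X(x)$ lie in a common simplex of $X$. The last map is defined on all of $P$. By Borsuk's homotopy extension theorem, $f|_C$ extends to a map $G:P\to\R^3\setminus\{0\}$. On $P\setminus C$ we multiply $G$ by $\min(1,\delta/|G|)$. This preserves continuity, since $|f|=\delta$ on the boundary of $C$ in $P$. Now $|G-f|\leq2\delta$ on $P$. We extend $G-f$ to the cube with the same bound, and take for $Q$ a sufficiently close polynomial approximation. This proves the claim.

So $u$ extends if and only if there is a rational polynomial map $Q$ with $\|Q\|<\rho$ such that $f+Q$ has no root in $P$. Search through all $Q$, testing each by Tarski's algorithm. If the search never succeeds, let $\tilde f=f$. If it first succeeds in step $s$, let $\tilde f=f+Q'$, where $Q'$ is the first map that passes the test and has $\|Q'\|<2^{-s}$. It exists by the claim.

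The map $\tilde f$ is computable, uniformly in the instance. Indeed, after $s$ steps of the search, either we can find $\tilde f$ exactly or we know that $\|\tilde f-f\|<2^{-s}$. If $u$ does not extend, then~\eqref{eq:system} is robustly true for $\tilde f$ and $g$. If $u$ extends, then it is false, and hence robustly false by compactness.

It remains to use only one symbol. List the three components of $\tilde f$ and the function $g$, for all instances, as a uniformly computable sequence $u_1,u_2,\dots$, and compute integers $C_e>\|u_e\|$. Let $\tau_e$ be the tent function of height $1$ with centre $2^{-e}$ and support of radius $2^{-e-2}$. These supports are disjoint. Put
$$\Phi(x,t)=\sum_{e\geq1}2^{-e}C_e^{-1}\,\tau_e(t)\,u_e(x).$$
The series converges uniformly with a known rate, so $\Phi$ is interval-computable. The term $2^eC_e\,\Phi(x,2^{-e})$ denotes $u_e$.
\end{proof}

Finally, one may ask whether Theorem~\ref{thm:correct} holds with a weaker notion of robustness, or without bounds on the quantifiers. Call an algorithm \emph{sound} if it never returns a wrong truth value.

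\begin{theorem}
\label{thm:tarski}
For terms built from rational constants, addition, multiplication and $\exp$, the following are equivalent:
\begin{enumerate}
\item\label{t:1} The theory of $(\R,+,\cdot,<,\exp)$ is decidable.
\item\label{t:2} Some sound algorithm terminates on every bounded existential sentence whose truth value does not change when small \emph{constants} are added to its terms.
\item\label{t:3} Some sound algorithm terminates on every sentence that has one unbounded quantifier, all others being bounded, and whose truth value does not change under uniformly small perturbations of its terms.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly \ref{t:1} implies \ref{t:2} and \ref{t:3}. Macintyre and Wilkie~\cite{MW} proved unconditionally that the theory is axiomatized by a recursive set of sentences together with all true existential sentences. So it is decidable if the latter can be enumerated. An existential sentence is effectively equivalent to one of the form $\exists x\in\R^k\; f(x)=0$. Hence it suffices to enumerate the pairs $(f,B)$ such that the term $f$ has a root in the rational box $B$.

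Each of the following two sentences is true if and only if $f$ has a root in $B$:
\begin{gather*}
\exists x\in B\ \exists r\in[0,1]\ \exists s\in[-1,1]\quad (f(x)^2+r)\,(s+\sqrt{-1})^4=0,\\
\forall y\in\R\ \exists x\in B\quad 1-y\,f(x)^2\geq0 .
\end{gather*}
The complex equation stands for two real ones. Suppose that $f$ has a root in $B$. The number $(s+\sqrt{-1})^4$ has modulus at least $1$ and takes every argument, so the left-hand side of the equation takes every value in the unit disc. Thus the first sentence remains true when small constants are added. The second remains true under all perturbations of size less than $1$. So an algorithm as in \ref{t:2} or \ref{t:3} answers ``true'' exactly for the required pairs.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:straight}}
\label{app:straight}

Write $B=[0,1]^d$, and let $\lambda(b,y)$ be the label of $(b,y)$ with respect to $U_1,\dots,U_q$. Openness of the sets means that
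\begin{equation}
\label{eq:open}
\lambda(b',y')\supseteq\lambda(b,y)\qquad\text{for all $(b',y')$ sufficiently close to $(b,y)$.}
\end{equation}
We will construct a new labelling $\Lambda$ with the same property and put $V_r=\{(b,t)\mid r\in\Lambda(b,t)\}$.

The plan is to divide $B$ into strata over which the points where the label changes move continuously. Over each stratum we spread these points apart and thicken them into grid intervals. The spreading over a higher stratum may be discontinuous at a lower one. We make it so much smaller than the thickening over the lower stratum that the discontinuity does no harm.

\paragraph{Breakpoints.}
Call $y$ a \emph{jump} over $b$ if $\lambda(b,\cdot)$ is not constant near $y$. By o-minimality there are finitely many jumps over each $b$. By Definition~\ref{def:tame}, we can compute an $m$ such that their number is always less than $m$. Put $L=mM$.

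The jumps over $b$ divide each interval $[a/M,(a+1)/M]$ into at most $m$ pieces. Divide the last piece into equal parts so that there are exactly $m$ pieces. This defines points
$$0=\xi_0(b)<\xi_1(b)<\dots<\xi_L(b)=1,\qquad \xi_{am}(b)=a/M .$$
Let $w_i(b)=\lambda(b,\xi_i(b))$, and let $w_{i+1/2}(b)$ be the constant label over $b$ on the interval $(\xi_i(b),\xi_{i+1}(b))$. By~\eqref{eq:open},
\begin{equation}
\label{eq:word}
w_i(b)\subseteq w_{i\pm1/2}(b).
\end{equation}
Here and below, objects whose indices are out of range are omitted.

\paragraph{Strata.}
We encode labels by vectors of zeros and ones, and regard $(\xi,w)$ as one definable map on $B$. Put $Y_d=B$. For $j=d,\dots,0$, let $Y_{j-1}$ be the closure of the set of points at which the restriction of $(\xi,w)$ to $Y_j$ is discontinuous.

In an o-minimal structure, the discontinuities of a definable map on a nonempty set form a set of smaller dimension, and closure preserves dimension. Both facts follow from cell decomposition and from the fact that the frontier of a set has smaller dimension than the set~\cite[Chapters 3 and 4]{vdD}. Hence $\dim Y_j\leq j$ and $Y_{-1}=\emptyset$. Put
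$$S_j=Y_j\setminus Y_{j-1},\qquad X_j=B\setminus Y_{j-1}=S_j\cup\dots\cup S_d .$$
The sets $B=X_0\supseteq X_1\supseteq\dots\supseteq X_d$ are open in $B$, and $S_j$ is closed in $X_j$. On $S_j$, the map $\xi$ is continuous and $w$ is locally constant.

\paragraph{Spreading.}
We extend the functions $\xi_i$ from $S_j$ to continuous functions $\xi_i^j$ on $X_j$. If $S_j$ is empty, let $\xi_i^j=i/L$. Otherwise let $\xi_i^j=\xi_i$ on $S_j$. For $b\in X_j\setminus S_j$, write $\rho=\dist(b,S_j)>0$ and put
$$\zeta_i(b)=\inf_{b'\in S_j}\Bigl(\xi_i(b')+\frac{|b-b'|}{\rho}-1\Bigr),\qquad
\xi_i^j(b)=\frac{\zeta_i(b)+\rho\, i/L}{1+\rho}.$$
The first expression is Hausdorff's formula~\cite{Hausdorff}, which continuously extends a bounded continuous function from a closed subset of a metric space. It visibly preserves constants and weak inequalities. So the $\xi_i^j$ are continuous on $X_j$, they increase strictly with $i$, and $\xi^j_{am}=a/M$.

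For $b\in X_j$, let $T_j(b,\cdot)$ be the homeomorphism of $[0,1]$ that maps $\xi_i^j(b)$ to $i/L$ for all $i$ and is linear in between. Put
$$\gamma_j=(32L)^{-j},\qquad h_j=\frac{\gamma_j}{8L},\qquad N=\frac1{h_d}=8L(32L)^d .$$
The numbers $M$ and $1/h_j$ are integers dividing $N$. Define maps $H_j$ on $X_j\times[0,1]$ by
$$H_0=T_0,\qquad H_j=(1-\gamma_j)H_{j-1}+\gamma_jT_j .$$
Each $H_j$ is continuous, and each $H_j(b,\cdot)$ is an increasing homeomorphism of $[0,1]$ that fixes the points $a/M$. For $k>j$ we have
\begin{equation}
\label{eq:close}
|H_k-H_j|\leq\sum_{l=j+1}^k\gamma_l\leq2\gamma_{j+1}=\frac{h_j}2\qquad\text{on }X_k\times[0,1].
\end{equation}
For $b\in S_j$, let $z_i(b)=H_j(b,\xi_i(b))$. These functions are continuous on $S_j$. Since $T_j(b,\xi_i(b))=i/L$, they satisfy
\begin{equation}
\label{eq:sep}
z_{i+1}(b)-z_i(b)\geq\gamma_j/L=8h_j .
\end{equation}

\paragraph{Thickening.}
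For $b\in S_j$, let $K_i(b)$ be the union of those intervals $[ah_j,(a+1)h_j]\subseteq[0,1]$, with $a$ an integer, whose distance from $z_i(b)$ is at most $h_j$. This is a closed interval. It contains every point of $[0,1]$ within distance $h_j$ of $z_i(b)$, and all its points are within distance $2h_j$ of $z_i(b)$. By~\eqref{eq:sep}, the intervals $K_i(b)$ and $K_{i+1}(b)$ are separated by a nonempty open interval $G_i(b)$. Define
$$\Lambda(b,t)=\begin{cases}w_i(b)&\text{if }t\in K_i(b),\\ w_{i+1/2}(b)&\text{if }t\in G_i(b).\end{cases}$$

All $K_i(b)$ and $G_i(b)$ are $N$-sets, which proves part~\ref{it:grid} of the lemma. An $M$-interval $J$ has the form
$$J=[\xi_{am}(b),\xi_{a'm}(b)]=[z_{am}(b),z_{a'm}(b)].$$
It meets $K_i(b)$ exactly for $am\leq i\leq a'm$, and $G_i(b)$ exactly for $am\leq i<a'm$. So on $\{b\}\times J$, both $\lambda$ and $\Lambda$ take exactly the values $w_{am}(b),w_{am+1/2}(b),\dots,w_{a'm}(b)$. This proves part~\ref{it:labels}.

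Once $m$ is known, every step above is an explicit first-order definition. The case distinctions, such as whether $S_j$ is empty, are made inside the formulas. So we can compute formulas for the sets $V_r$.

\paragraph{Openness.}
We use two properties of $\Lambda$, valid for all $b\in S_j$ and $t\in[0,1]$.
\begin{itemize}
\item[(A)] There is a $y$ with $|H_j(b,y)-t|\leq2h_j$ and $\lambda(b,y)=\Lambda(b,t)$.
\item[(B)] Every $y$ with $|H_j(b,y)-t|\leq h_j$ satisfies $\lambda(b,y)\supseteq\Lambda(b,t)$.
\end{itemize}
Suppose that $t\in K_i(b)$. Then (A) holds with $y=\xi_i(b)$. In (B) we have $|H_j(b,y)-z_i(b)|\leq3h_j$. So $y$ lies strictly between $\xi_{i-1}(b)$ and $\xi_{i+1}(b)$ by~\eqref{eq:sep}, and~\eqref{eq:word} applies. Suppose that $t\in G_i(b)$. Then $z_i(b)+h_j<t<z_{i+1}(b)-h_j$. So every $y$ as in (B) lies in $(\xi_i(b),\xi_{i+1}(b))$ and has the label $w_{i+1/2}(b)$. This gives (B), and also (A) if we choose $y$ with $H_j(b,y)=t$.

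Assume that $\Lambda$ violates~\eqref{eq:open} at a point $(b,t)$ with $b\in S_j$. Then there is a sequence $(b_\nu,t_\nu)\to(b,t)$ with $\Lambda(b_\nu,t_\nu)\not\supseteq\Lambda(b,t)$ for all $\nu$. After passing to a subsequence, all $b_\nu$ lie in one stratum $S_k$. Since $X_j$ is open, $k\geq j$.

First let $k=j$. For large $\nu$ we have $w(b_\nu)=w(b)$. We also have $K_i(b_\nu)\subseteq K_i(b)$ for all $i$, because a grid interval at distance more than $h_j$ from $z_i(b)$ is eventually at distance more than $h_j$ from $z_i(b_\nu)$. If $t\in G_i(b)$, then eventually $t_\nu\in G_i(b)\subseteq G_i(b_\nu)$, and the two labels are equal. If $t\in K_i(b)$, then $t_\nu$ eventually lies strictly between $K_{i-1}(b)$ and $K_{i+1}(b)$, and hence strictly between $K_{i-1}(b_\nu)$ and $K_{i+1}(b_\nu)$. So $\Lambda(b_\nu,t_\nu)$ is $w_i(b)$ or $w_{i\pm1/2}(b)$, and it contains $\Lambda(b,t)$ by~\eqref{eq:word}. Both cases contradict the choice of the sequence.

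Now let $k>j$. By (A) for $b_\nu\in S_k$, there are points $y_\nu$ with $\lambda(b_\nu,y_\nu)=\Lambda(b_\nu,t_\nu)$ and $|H_k(b_\nu,y_\nu)-t_\nu|\leq2h_k$. By~\eqref{eq:close},
$$|H_j(b_\nu,y_\nu)-t_\nu|\leq2h_k+h_j/2\leq h_j .$$
After passing to a subsequence, $y_\nu$ converges to some $y$. The map $H_j$ is continuous on $X_j\times[0,1]$, so $|H_j(b,y)-t|\leq h_j$. For large $\nu$, \eqref{eq:open} and (B) now give
$$\Lambda(b_\nu,t_\nu)=\lambda(b_\nu,y_\nu)\supseteq\lambda(b,y)\supseteq\Lambda(b,t),$$
which is again a contradiction. Hence the sets $V_r$ are open. $\square$

\section{Proof of Theorem \ref{thm:size}}
\label{app:size}

We use the following properties of the families $\Omega_{F,D}$. They are due to Binyamini and Vorobjov~\cite{BV}, and we take the formulation from~\cite[Sections 2 and 3]{BNZ}.
\begin{itemize}
\item The families increase with $F$ and $D$, and a set of format $F$ lies in some $\R^k$ with $k\leq F$.
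\item The zero set of a real polynomial of degree $D$ in $k$ variables belongs to $\Omega_{k,D}$.
\item Complements, coordinate projections $\R^k\to\R^{k-1}$ and products with $\R$ raise the format by at most one and keep the degree.
\item A union or intersection of any number of sets raises the format by at most one and adds the degrees.
\item Any $q$ sets in $\Omega_{F,D}$ with the same ambient space have a compatible cylindrical cell decomposition in which the formats of the cells are bounded in terms of $F$. The number of cells and their degrees are bounded by polynomials in $q$ and $D$ that depend only on $F$.
\end{itemize}
Call a set \emph{small} if its format is bounded in terms of $F$ and its degree is bounded by a polynomial in $q,D,M$ that depends only on $F$. A function is small if its graph is. A union of polynomially many small sets is small. So is a set defined from small sets by a formula of bounded length with real parameters. We will nest these operations only to a depth bounded in terms of $F$, so the bounds remain uniform.

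We check that the construction of Appendix~\ref{app:straight} turns polynomially many small sets $U_r$ into small sets $V_r$. The set $E$ of pairs $(b,y)$ such that $y$ is a jump over $b$ is small, because it is the union of the fibrewise boundaries of the $U_r$. Take a cylindrical decomposition compatible with $E$, the cube and the hyperplanes $y=a/M$. The jumps over a point lie in distinct cells. So we can take for $m$ the value of a fixed polynomial in $q,D,M$ with natural coefficients. Then $L$ and $8L(32L)^d$ are values of such polynomials too.

Over each cell of the base, the function $\xi_i$ is a fixed convex combination of a constant and a function whose graph is a cell. Hence each $\xi_i$ is small, and so are the sets $\{b\mid r\in w_i(b)\}$ and $\{b\mid r\in w_{i+1/2}(b)\}$. The set $Y_{j-1}$ is the closure of a union of polynomially many discontinuity sets, one for each scalar component of $(\xi,w)$. Since $d\leq F$, all $Y_j$ and $S_j$ are small.

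Each $\xi_i^j$ is defined from $\xi_i$ and $S_j$ by a formula of bounded length. The graph of $T_j$ is a union of $L$ pieces, each defined from $\xi_i^j$ and $\xi_{i+1}^j$ by such a formula. So the functions $T_j$, $H_j$ and $z_i$ are small. The set $\{(b,t)\mid b\in S_j,\ t\in K_i(b)\}$ is a union of $1/h_j$ small sets, one for each grid interval. The corresponding set for $G_i$ is defined from those for $K_i$ and $K_{i+1}$ by a formula of bounded length. Finally, each $V_r$ is a union of polynomially many intersections of two of the sets above.

In the proof of Theorem~\ref{thm:grid}, there are at most $q(2N_1+1)$ sets $W_{r,c}$, and each is a slice of some $V_r$. So the next step of the induction again starts with polynomially many small sets. There are at most $F$ steps, and $N$ is the product of $M$ and the polynomial values obtained in these steps. $\square$

\end{document}
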